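# The logarithmic Prodi–Serrin criterion modulo almost parallel flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Vasseur proved that a Leray–Hopf solution $u$ of the three-dimensional Navier–Stokes equations is smooth if $|u|^5/\log(1+|u|)$ is integrable. We show that one may first subtract from $u$ any field, of any size, whose direction is Hölder continuous in space with exponent greater than $1/3$. This follows from a criterion that only measures how far the velocities in each ball are from lying on a line. The same criterion reduces the known logarithmic Prodi–Serrin conditions in Lebesgue, weak Lebesgue and Besov spaces to two components. We also show that the power of the logarithm can be raised up to $10/3$ if it is lowered for a single component.

## 1. Introduction

Consider
$$
\partial_tu-\Delta u+\operatorname{div}(u\otimes u)+\nabla P=0,\qquad \operatorname{div}u=0
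$$
on $(0,T)\times\mathbb R^3$, with $T<\infty$. Throughout, $u$ is a Leray–Hopf solution with $L^2$ initial data. We include in this notion the energy inequality from almost every starting time. We call $u$ *regular* if it is smooth on $(0,T]\times\mathbb R^3$. A *Serrin pair* is a pair $(p,q)$ with $2/p+3/q=1$ and $3<q<\infty$.

### 1.1. Previous results

Following a logarithmic improvement in time by Montgomery-Smith [MS], Chan and Vasseur [CV] proved regularity under the condition
$$
\iint\frac{|u|^5}{\log(1+|u|)}\,dx\,dt<\infty. \tag{1.1}
$$
This condition gives $u\in L^4_{t,x}$ and hence the energy equality, so our convention on Leray–Hopf solutions loses nothing.

The strongest extensions of (1.1) in the Prodi–Serrin scale that I know are covered by conditions of the form
$$
\int_0^T\frac{\|u(t)\|_X^p}{\log(e+\|u(t)\|_\infty)}\,dt<\infty. \tag{1.2}
$$
Zhou and Lei [ZL] treated $X=L^q$, and Bjorland and Vasseur [BV] treated $X=L^{q,\infty}$, for Serrin pairs. Fan, Jiang, Nakamura and Zhou [FJNZ] gave a logarithmic criterion in $X=\dot B^{-s}_{\infty,\infty}$, with $0<s<1$ and $p=2/(1-s)$. These conditions restrict the whole velocity, as does the related low-mode criterion of Cheskidov and Shvydkoy [CS].

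There are also criteria that use only part of the velocity.

* **Two components.** Bae and Choe [BC] showed that the Serrin condition on two fixed components suffices. See [WZZ] for local versions.
* **One component.** After Chae and Wolf [CW], Wang, Wu and Zhang [WWZ] proved that $u_3\in L^{p,1}_tL^q_x$ suffices. They left $u_3\in L^p_tL^q_x$ open; see [GXZ] for a recent account. Smallness of one component also suffices when a scale-invariant norm of the full velocity is bounded; see [KN].
* **Directions.** Vasseur [V] proved regularity if $\operatorname{div}(u/|u|)\in L^a_tL^b_x$ with $2/a+3/b\le 1/2$. For the direction of the *vorticity*, Hölder exponent $1/2$ suffices [BB]. Miller [M] allows a variable Lipschitz direction in a two-component vorticity criterion.

### 1.2. New results

Fix a nondecreasing function $g:[0,\infty)\to[1,\infty)$ with
$$
\int_1^\infty\frac{d\lambda}{\lambda g(\lambda)}=\infty. \tag{1.3}
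$$
Examples are $\log(e+\lambda)$ and $\log(e+\lambda)\log\log(e^e+\lambda)$.

**Theorem 1.** *Let $u=v+w$ with $v,w$ measurable. Suppose that there are $K<\infty$ and $\alpha>1/3$ such that, for almost every $t$ and all $x,y$,*
$$
|w(t,x)\times w(t,y)|\le K|x-y|^\alpha\,|w(t,x)|\,|w(t,y)|. \tag{1.4}
$$
*If*
$$
\int_0^T\!\!\int_{\mathbb R^3}\frac{|v|^5}{g(|u|)}\,dx\,dt<\infty, \tag{1.5}
$$
*then $u$ is regular. More generally, (1.5) may be replaced by $\int_0^T\|v\|_q^p/g(\|u\|_\infty)\,dt<\infty$ for any Serrin pair.*

Nothing is assumed about the size, orientation, divergence or time regularity of $w$. Three choices of $w$ illustrate the theorem.

1. The choice $w=0$ contains the Chan–Vasseur theorem.
2. Let $n(t,x)$ be a unit vector field in $L^\infty_tC^\alpha_x$ with $\alpha>1/3$, and take $w=(u\cdot n)n$. Then $u$ is regular provided
$$
\iint\frac{|u\times n|^5}{\log(e+|u|)}\,dx\,dt<\infty .
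$$
3. Take $w=u\mathbf 1_{\{|u|>M\}}$, so that $|v|^5\le M^3|u|^2$. Then $u$ is regular if its direction is uniformly $\alpha$-Hölder on $\{|u|>M\}$ for some $\alpha>1/3$.

Theorem 1 rests on a more general criterion. Fix $\theta\in(0,1)$. Call a scalar function $\psi\in C_c^\infty(B_1)$ *admissible* if $\int\psi=0$ and $\|\psi\|_{H^\theta(\mathbb R^3)}\le1$. Define
$$
\beta_\theta(u;x,r)=\min_{|n|=1}\ \sup_{\psi\text{ admissible}}\left|\int \big(u(x+ry)\times n\big)\,\psi(y)\,dy\right|. \tag{1.6}
$$
This measures, in a norm of order $-\theta$, how far the velocities in $B_r(x)$ are from an affine line. The line is chosen independently for every ball.

**Theorem 2.** *For each $\theta\in(0,1)$ there is $\varepsilon>0$ with the following property. Suppose that $\Gamma\ge0$ is measurable and that, for almost every $t$,*
$$
\beta_\theta(u(t);x,r)\le\frac{\varepsilon}{r}+r\,\Gamma(t)\qquad\text{for all }x\in\mathbb R^3,\ 0<r\le1. \tag{1.7}
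$$
*If $\int_0^T\Gamma(t)/g(\|u(t)\|_\infty)\,dt<\infty$, then $u$ is regular.*

**Corollary 3.** *Let $-1<s<1$ and let $n(t)$ be a measurable unit vector. Then $u$ is regular if*
$$
\int_0^T\frac{\|u(t)\times n(t)\|_{\dot B^{-s}_{\infty,\infty}}^{2/(1-s)}}{g(\|u(t)\|_\infty)}\,dt<\infty .
$$

Since $L^q\subset L^{q,\infty}\subset\dot B^{-3/q}_{\infty,\infty}$, Corollary 3 contains all three criteria listed under (1.2), and it removes one component from each of them.

The last theorem allows more than one power of the logarithm.

**Theorem 4.** *Let $0\le\nu\le1$ and $\mu\ge0$, and assume*
$$
\iint\frac{|u_3|^5}{\log^\nu(e+|u|)}\,dx\,dt<\infty .
$$
*Then $u$ is regular under either of the following conditions:*

*(a) $\displaystyle\iint\frac{|u_2|^5}{\log^\mu(e+|u|)}\,dx\,dt<\infty$ and $3\mu+5\nu\le8$;*

*(b) $\displaystyle\iint\frac{|u|^5}{\log^\mu(e+|u|)}\,dx\,dt<\infty$ and $3\mu+7\nu\le10$.*

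Each part contains (1.1) at $\mu=\nu=1$. At $\nu=0$ they allow $\mu=8/3$ and $\mu=10/3$, respectively.

For a fixed direction and Lebesgue norms, a two-component logarithmic criterion can be obtained by combining known energy estimates with the argument of [ZL]. Replacing the logarithm by $g$ is also routine. To my knowledge, the following are new:

* the rough variable directions in Theorem 1;
* Theorem 2;
* the negative-order two-component criterion in Corollary 3;
* the range $\mu>1$ in Theorem 4.

I do not prove the one-component criterion $u_3\in L^5_{t,x}$. I also do not claim that the exponents $1/3$, $8/3$ and $10/3$ are optimal.

## 2. Preliminaries

We use the following classical facts; see [RRS]. The function $u(t)$ is bounded for almost every $t$. For almost every $t_0$, we have $u(t_0)\in H^1$, and $u$ agrees with the maximal strong solution starting from $u(t_0)$ for as long as both are defined. That solution is smooth on $(t_0,T^*)$ with values in every $H^k$. If $T^*<\infty$, then $\|u(t)\|_\infty$ and $\|\nabla u(t)\|_2$ tend to infinity as $t\uparrow T^*$.

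Since $t_0$ can be arbitrarily small, it suffices in each theorem to exclude $T^*\le T$. After increasing $t_0$ slightly, we may therefore assume for a contradiction that
$$
u\in C^\infty([t_0,T^*);H^k)\ \text{ for all }k,\qquad u\text{ blows up at }T^*\le T. \tag{2.1}
$$

**Lemma 5.** *Let $3<q<\infty$, $t<T^*$ and $N=\sup_{[t_0,t]}\|u\|_q$. Then*
$$
M:=\sup_{[t_0,t]}\|u\|_\infty\le2\|u(t_0)\|_\infty+C_qN^{q/(q-3)}.
$$

*Proof.* Let $\mathbb P$ be the Leray projector. The Oseen kernel satisfies
$$
\|e^{\tau\Delta}\mathbb P\operatorname{div}F\|_\infty\le C\tau^{-\frac12-\frac3{2q}}\|F\|_q .
$$
For $t'\in[t_0,t]$ and $\delta>0$, apply Duhamel's formula starting at $\max(t_0,t'-\delta)$. Taking the supremum over $t'$ gives
$$
M\le\|u(t_0)\|_\infty+C\delta^{-\frac3{2q}}N+C\delta^{\frac{q-3}{2q}}NM.
$$
Choose $\delta$ so that the last term equals $M/2$. ∎

We will also use Young's inequality in the form
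$$
b\,r^{-s}\le\frac{\eta}{r}+C_{\eta,s}\,b^{2/(1-s)}\,r\qquad(b\ge0,\ \ r,\eta>0,\ \ -1<s<1). \tag{2.2}
$$

Fix a radial function $\phi\in C_c^\infty(B_1)$ with $\phi\ge0$ and $\int\phi=1$. For a function $f$, write
$$
f_r(x)=\int\phi(y)f(x+ry)\,dy .
$$

## 3. Proof of Theorem 2

We use the filtered energy identity of Constantin, E and Titi [CET], but only at the scale where a Besov seminorm is attained. Working at an extremal scale is in the spirit of the modulus of continuity method of [KNV].

Put $\sigma=(1+\theta)/2$, so that $\max(\theta,\frac12)<\sigma<1$. Let
$$
m(\xi)=1-\Big(\int\phi(y)\cos(\xi\cdot y)\,dy\Big)^2 .
$$
The integral has a nondegenerate maximum $1$ at $\xi=0$, has modulus less than $1$ elsewhere, and tends to $0$ at infinity. Hence $m(\xi)\simeq\min(1,|\xi|^2)$. Define
$$
h(r)=\|u\|_2^2-\|u_r\|_2^2=\int m(r\xi)|\hat u|^2\,d\xi,
$$
$$
d(r)=\|\nabla u\|_2^2-\|\nabla u_r\|_2^2=\int m(r\xi)|\xi|^2|\hat u|^2\,d\xi .
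$$
Plancherel's theorem gives
$$
\|u(\cdot+y)-u\|_2^2\le Ch(|y|),\qquad \int_{|\xi|\ge1/r}|\hat u|^2\,d\xi\le Ch(r). \tag{3.1}
$$

Subtract the energy identity for $u_r$ from the one for $u$, and use $\int u_r\otimes u_r:\nabla u_r=0$. The result is
$$
\tfrac12\partial_th(r)+d(r)=-\int\Sigma:\nabla u_r\,dx,\qquad \Sigma=(u\otimes u)_r-u_r\otimes u_r. \tag{3.2}
$$

At a fixed time, $r^{-2\sigma}h(r)$ tends to zero as $r\to0$ and as $r\to\infty$. In Steps 1 and 2, let $r$ be a point where it attains its maximum. Then
$$
h(\lambda r)\le\lambda^{2\sigma}h(r)\qquad\text{for all }\lambda>0. \tag{3.3}
$$
The constants in these two steps depend only on $\theta$ and $\phi$.

**Step 1: dissipation at the extremal scale.** Let $\Lambda\ge1$. For $|\xi|\le(\Lambda r)^{-1}$ we have $m(r\xi)\le C\Lambda^{-2}m(\Lambda r\xi)$. Splitting the integral defining $h(r)$ at this frequency gives
$$
h(r)\le C\Lambda^{-2}h(\Lambda r)+\Lambda^2r^2d(r)\le C\Lambda^{2\sigma-2}h(r)+\Lambda^2r^2d(r).
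$$
Since $\sigma<1$, a large fixed $\Lambda$ yields
$$
d(r)\ge c_0r^{-2}h(r). \tag{3.4}
$$

**Step 2: flux at the extremal scale.** Fix $x$ and put $\beta=\beta_\theta(u;x,r)$. Set
$$
U(y)=u(x+ry)-u_r(x),\qquad O(x)^2=\iint_{B_1\times B_1}\frac{|U(y)-U(z)|^2}{|y-z|^{3+2\theta}}\,dy\,dz .
$$
Since $\int\phi U=0$, we have $U(y)=\int\phi(z)(U(y)-U(z))\,dz$. Therefore $\|U\|_{L^2(B_1)}\le CO$. Multiplication by $\phi$ maps $H^\theta(B_1)$ boundedly into $H^\theta(\mathbb R^3)$, so also $\|\phi U\|_{H^\theta}\le CO$.

Choose orthonormal coordinates in which a minimizing vector in (1.6) is the third basis vector. At the point $x$,
$$
\Sigma_{ij}=\int\phi\,U_iU_j\,dy,\qquad G_{ij}:=r\,\partial_j(u_r)_i=-\int U_i\,\partial_j\phi\,dy .
$$
Thus $|\Sigma|\le CO^2$ and $|G|\le CO$. By the definition of $\beta$,
$$
\Big|\int U_i\psi\,dy\Big|\le\beta\|\psi\|_{H^\theta}\qquad\text{for }i=1,2\text{ and }\psi\in C_c^\infty(B_1)\text{ with }\int\psi=0 .
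$$
We apply this to two choices of $\psi$.

* Taking $\psi=\partial_j\phi$ gives $|G_{ij}|\le C\beta$ for $i=1,2$ and all $j$. Incompressibility then gives $|G_{33}|\le C\beta$.
* Taking $\psi=\phi U_3$, which has mean zero, gives $|\Sigma_{31}|+|\Sigma_{32}|\le C\beta O$.

Each of the nine products $\Sigma_{ij}G_{ij}$ is covered by one of these bounds. Hence
$$
|\Sigma:\nabla u_r|(x)\le Cr^{-1}\beta_\theta(u;x,r)\,O(x)^2 .
$$
By Fubini's theorem, (3.1), (3.3) and $\sigma>\theta$,
$$
\int O(x)^2\,dx\le C\int_{|y|\le2}\frac{h(r|y|)}{|y|^{3+2\theta}}\,dy\le Ch(r).
$$
Combining this with (3.2) and (3.4), we obtain
$$
\tfrac12\partial_th(r)\le\Big(\frac{C_1}{r}\sup_x\beta_\theta(u;x,r)-\frac{c_0}{r^2}\Big)h(r). \tag{3.5}
$$
We set $\varepsilon=c_0/C_1$.

**Step 3: a linear differential inequality.** Put $A_0=1+\|u(t_0)\|_2^2$ and
$$
A(t)=\max\Big\{A_0,\ \sup_{r>0}r^{-2\sigma}h(t,r)\Big\}.
$$
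We have $r^{-2\sigma}|\partial_th|\le C\|u\|_{H^1}\|\partial_tu\|_{H^1}$ uniformly in $r$. So $A$ is locally Lipschitz on $[t_0,T^*)$.

Let $t>t_0$ be a time at which $A$ is differentiable and (1.7) holds. If $A(t)=A_0$, then $A$ has a minimum at $t$, and $A'(t)=0$.

Otherwise $A(t)=r^{-2\sigma}h(t,r)$ for an extremal $r$, and $r<1$ because $h\le\|u(t_0)\|_2^2$. The function $A-r^{-2\sigma}h(\cdot,r)$ is nonnegative and vanishes at $t$. Therefore $A'(t)=r^{-2\sigma}\partial_th(t,r)$, and (3.5) and (1.7) apply.

In both cases $A'\le2C_1\Gamma A$. It follows that
$$
A(t)\le A(t_0)e^{2C_1Y(t)},\qquad Y(t)=\int_{t_0}^t\Gamma . \tag{3.6}
$$
Here $Y(t)$ is finite for $t<T^*$, since $\|u\|_\infty$ is bounded on $[t_0,t]$.

**Step 4: conclusion.** Fix $\sigma'\in(\frac12,\sigma)$ and let $q=6/(3-2\sigma')>3$. Summing the second bound in (3.1) over dyadic frequencies gives
$$
\|u\|_q^2\le C\|u\|_{H^{\sigma'}}^2\le CA .
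$$
By Lemma 5 and (3.6), there is a constant $C_2$ independent of $t$ such that
$$
\|u(t)\|_\infty\le C_2e^{C_2Y(t)}. \tag{3.7}
$$
Since $g$ is nondecreasing,
$$
\int_0^{Y(t)}\frac{dy}{g(C_2e^{C_2y})}\le\int_{t_0}^t\frac{\Gamma}{g(\|u\|_\infty)}\,dt' .
$$
The right side is bounded as $t\uparrow T^*$. By (1.3), the left side would diverge if $Y(t)\to\infty$. Thus $Y$ is bounded, and (3.7) contradicts (2.1). ∎

### Proof of Corollary 3

Choose $\theta\in(\max(s,0),1)$, and let $\dot\Delta_j$ be the homogeneous Littlewood–Paley projections. Every admissible $\psi$ satisfies
$$
\|\dot\Delta_j\psi\|_1\le C\min(2^j,2^{-j\theta}).
$$
The first bound follows from $\int\psi=0$ and $\operatorname{supp}\psi\subset B_1$. For the second, use that the kernel of $\dot\Delta_j$ has mean zero and that
$$
\|\psi(\cdot+y)-\psi\|_1\le C\|\psi(\cdot+y)-\psi\|_2\le C|y|^\theta .
$$
Since $-1<s<\theta$, it follows for $f\in L^2$ that
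$$
\Big|\int f\psi\Big|\le C\|f\|_{\dot B^{-s}_{\infty,\infty}}\sum_j2^{js}\min(2^j,2^{-j\theta})\le C\|f\|_{\dot B^{-s}_{\infty,\infty}} .
$$
Apply this to $f=u(t,x+r\,\cdot)\times n(t)$. By scaling,
$$
\beta_\theta(u(t);x,r)\le Cr^{-s}\|u(t)\times n(t)\|_{\dot B^{-s}_{\infty,\infty}} .
$$
Now (2.2) gives (1.7) with $\Gamma=C\|u\times n\|_{\dot B^{-s}_{\infty,\infty}}^{2/(1-s)}$, and Theorem 2 applies. ∎

## 4. Proof of Theorem 1

Freezing the direction of $w$ on a ball of radius $r$ gives an error of order $r^{\alpha-3/2}\|u\|_2$. This is $o(1/r)$ only for $\alpha>1/2$. To reach $\alpha>1/3$ we use incompressibility a second time. An almost parallel structure of width $\rho$ must persist over a length $\rho^{1-\alpha}$, so only a fraction of its energy can lie in a smaller ball. The negative order in (1.6) lets us use this at every width separately.

**Lemma 6.** *Let $\frac13<\alpha\le\frac12$, $3<q<\infty$ and $\delta=(3\alpha-1)/2$. Let $u\in L^2(\mathbb R^3)$ be divergence free. Suppose $u=v+w$, where $v\in L^q$ and $w$ satisfies (1.4). Then for all $x$ and $0<r\le1$,*
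$$
\beta_{1/2}(u;x,r)\le C\big(r^{\delta-1}\|u\|_2+r^{-3/q}\|v\|_q\big), \tag{4.1}
$$
*where $C$ depends only on $K,\alpha,q$.*

*Proof.* Take $x=0$. Choose $R\in(0,1]$ with $K(2R)^\alpha\le\frac12$, and then $r_0>0$ with $3r_0+2r_0^{1-\alpha}\le R$. For $r\ge r_0$, (4.1) follows from the trivial bound $\beta_{1/2}\le r^{-3/2}\|u\|_2$. So assume $r<r_0$.

**Step 1: the direction as a graph.** Let $S=\{y\in B_R:w(y)\ne0\}$. If $S$ is empty, set $a=0$.

Otherwise, rotate coordinates so that $w$ is vertical at one point of $S$. By (1.4), $|w_3|\ge\frac{\sqrt3}2|w|$ on $S$. The slope $a=(w_1,w_2)/w_3$ therefore satisfies $|a|\le1$ on $S$, and
$$
|a(y)-a(z)|\le|(a(y),1)\times(a(z),1)|\le\tfrac43K|y-z|^\alpha\qquad(y,z\in S).
$$
Extend each component of $a$ to $\mathbb R^3$ with the same Hölder constant (McShane extension), and truncate it to $[-1,1]$.

Write $u_h=(u_1,u_2)$ and $\vartheta=u_3$. Then
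$$
u_h=a\vartheta+f\quad\text{in }B_R,\qquad f=v_h-av_3,\qquad|f|\le3|v|. \tag{4.2}
$$**Step 2: reduction to mollifications of $\vartheta$.** In (1.6), take $n$ parallel to $(a(0),1)$. In $B_R$,
$$
u\times n=\big((a-a(0))\vartheta+f,\ 0\big)\times n .
$$
By Hölder's inequality, $f$ contributes at most $Cr^{-3/q}\|v\|_q$ to (1.6). It remains to estimate $r^{-3}\int\vartheta\zeta$, where
$$
\zeta=(a_i-a_i(0))\,\psi(\cdot/r),\qquad i\in\{1,2\},
$$
and $\psi$ is admissible.

The function $\zeta$ is supported in $B_r$, and $\|\zeta\|_2\le Cr^{\alpha+3/2}$. For $|y|\le r$, the bounds $\|\psi\|_{H^{1/2}}\le1$ and $\alpha\le\frac12$ give
$$
\|\zeta(\cdot+y)-\zeta\|_2\le Cr^{3/2}\big(|y|^\alpha+r^\alpha(|y|/r)^{1/2}\big)\le Cr^{3/2}|y|^\alpha .
$$
Let $\rho$ range over $r,r/2,r/4,\dots$. Then $\zeta_{\rho/2}-\zeta_\rho$ is supported in $B_{2r}$ and has $L^2$ norm at most $Cr^{3/2}\rho^\alpha$. The mollifications are self-adjoint and commute, so telescoping gives
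$$
\int\vartheta\zeta=\int\vartheta_r\zeta_r+\sum_\rho\int(\vartheta_{\rho/2}+\vartheta_\rho)(\zeta_{\rho/2}-\zeta_\rho).
$$
Consequently
$$
r^{-3}\Big|\int\vartheta\zeta\Big|\le Cr^{-3/2}\sum_\rho\rho^\alpha\|\vartheta_\rho\|_{L^2(B_{2r})}. \tag{4.3}
$$

**Step 3: persistence along streamlines.** Fix $\rho$ and put $\ell=\rho^{1-\alpha}$. We claim that
$$
\rho^\alpha\|\vartheta_\rho\|_{L^2(B_{2r})}\le C\rho^\alpha\Big(\frac r\ell\Big)^{1/2}\|u\|_2+C\,\mathbf 1_{\{\ell\ge r\}}\Big(\frac r\ell\Big)^{1/q}r^{\frac32-\frac3q}\|v\|_q. \tag{4.4}
$$
For $\ell<r$ this follows from $\|\vartheta_\rho\|_2\le\|u\|_2$. So suppose $\ell\ge r$.

Let $b=(a_\rho,1)$, and let $\Phi_\lambda$ be its flow. We have $|b|\le2$ and $|\nabla b|\le C\rho^{\alpha-1}=C/\ell$. For $0\le\lambda\le\ell$, the flow therefore has three properties.

* The Jacobian of $\Phi_\lambda$ lies between $C^{-1}$ and $C$.
* The set $\Phi_\lambda(B_{2r})$ lies in the slab $\{|y_3-\lambda|\le2r\}$.
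* The $\rho$-neighbourhood of $\Phi_\lambda(B_{2r})$ lies in $B_R$, by the choice of $r_0$.

For $F\ge0$, put $\mathcal TF(x)=\ell^{-1}\int_0^\ell F(\Phi_\lambda x)\,d\lambda$. Jensen's inequality and the first two properties give, for $1\le k<\infty$,
$$
\|\mathcal TF\|_{L^k(B_{2r})}^k\le\frac C\ell\int_0^\ell\!\int_{|y_3-\lambda|\le2r}F^k\,dy\,d\lambda\le C\,\frac r\ell\,\|F\|_k^k. \tag{4.5}
$$

Next we compute a commutator of DiPerna–Lions type. Let $\phi^\rho=\rho^{-3}\phi(\cdot/\rho)$ and $\nabla_h=(\partial_1,\partial_2)$. Mollify the identity $\partial_3\vartheta=-\operatorname{div}_hu_h$ and use (4.2). Whenever $B_\rho(x)\subset B_R$, this gives
$$
b\cdot\nabla\vartheta_\rho(x)=\int(\nabla_h\phi^\rho)(x-y)\cdot\big[(a_\rho(x)-a(y))\vartheta(y)-f(y)\big]\,dy .
$$
In this integral $|a_\rho(x)-a(y)|\le C\rho^\alpha$. Write $\mathcal AF(x)$ for the average of $F$ over $B_\rho(x)$. At these points $x$ we obtain
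$$
|\vartheta_\rho|+\ell\,|b\cdot\nabla\vartheta_\rho|\le C\mathcal A|u|+C\rho^{-\alpha}\mathcal A|v|. \tag{4.6}
$$

For $x\in B_{2r}$, average the identity
$$
\vartheta_\rho(x)=\vartheta_\rho(\Phi_\lambda x)-\int_0^\lambda(b\cdot\nabla\vartheta_\rho)(\Phi_{\lambda'}x)\,d\lambda'
$$
over $\lambda\in[0,\ell]$. By the third property, (4.6) holds along the trajectory. Hence
$$
|\vartheta_\rho|\le C\,\mathcal T\mathcal A|u|+C\rho^{-\alpha}\,\mathcal T\mathcal A|v|\qquad\text{on }B_{2r}.
$$
Apply (4.5) with $k=2$ to the first term. Apply Hölder's inequality on $B_{2r}$ and (4.5) with $k=q$ to the second. Since $\mathcal A$ is a contraction on each $L^k$, this proves (4.4).

**Step 4: summation.** We have $\rho^\alpha\ell^{-1/2}=\rho^\delta$ with $\delta>0$. So the first terms in (4.4) sum to at most $Cr^{1/2+\delta}\|u\|_2$.

The numbers $(r/\ell)^{1/q}$ with $\ell\ge r$ form a geometric progression with ratio $2^{(1-\alpha)/q}$, and all are at most $1$. So the second terms sum to at most $Cr^{3/2-3/q}\|v\|_q$.

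Substitution in (4.3) proves (4.1). ∎

*Proof of Theorem 1.* Since $g(|u|)\le g(\|u\|_\infty)$, condition (1.5) implies the more general hypothesis with $p=q=5$. Since $|w(x)\times w(y)|\le|w(x)||w(y)|$, we may decrease $\alpha$ in (1.4) after replacing $K$ by $\max(K,1)$. Thus we may assume $\alpha\le\frac12$.

Apply Lemma 6 at almost every time, recalling that $\|u(t)\|_2$ is bounded. Use (2.2) with $\eta=\varepsilon/2$, once with $s=1-\delta$ and once with $s=3/q$. This gives (1.7) with $\theta=\frac12$ and
$$
\Gamma(t)=C\big(1+\|v(t)\|_q^p\big).
$$
Since $g\ge1$ and $T<\infty$, Theorem 2 applies. ∎

## 5. Proof of Theorem 4

We start from anisotropic energy estimates of the kind used by Kukavica and Ziane [KZ] and by Zhou and Pokorný [ZP]. We then compare them on the intervals where the gradient doubles.

**Step 1: three energy inequalities.** For a fixed index $k$,
$$
\tfrac12\frac d{dt}\|\partial_ku\|_2^2+\|\nabla\partial_ku\|_2^2=-\sum_{i,j}\int\partial_ku_i\,\partial_iu_j\,\partial_ku_j .
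$$

First sum over $k\le2$. Let $D=(\partial_ku_i)_{k,i\le2}$. By the Cayley–Hamilton theorem, the integrands with $i,j\le2$ sum to
$$
D^2:D=(\operatorname{tr}D)\big(|D|^2-\det D\big),\qquad\operatorname{tr}D=-\partial_3u_3 .
$$
Every other term contains a factor $\partial_ku_3$ with $k\le2$. Integrating by parts to remove the derivative from $u_3$ gives
$$
\tfrac12\frac d{dt}\|\nabla_hu\|_2^2+\|\nabla\nabla_hu\|_2^2\le C\int|u_3||\nabla u||\nabla\nabla_hu|. \tag{5.1}
$$

For $k=3$, treat the terms as follows.

* If $i=3$ or $j=3$, integrate by parts in the factor $\partial_3u_3$.
* If $i\le2$ and $j=2$, integrate by parts in the factor $\partial_iu_2$.
* If $i=j=1$, write $\partial_1u_1=-\partial_2u_2-\partial_3u_3$ and integrate by parts in each term.
* If $i=2$ and $j=1$, integrate by parts in the factor $\partial_3u_2$.

Adding (5.1), we obtain
$$
\begin{aligned}
\tfrac12\frac d{dt}\|\nabla u\|_2^2+\|\nabla^2u\|_2^2\le{}&C\int|u_3||\nabla u||\nabla^2u|\\
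&+C\int|u_2|\big(|\nabla u||\nabla\nabla_hu|+|\nabla_hu||\nabla^2u|\big).
\end{aligned} \tag{5.2}
$$

Alternatively, after writing $\partial_3u_3=-\partial_1u_1-\partial_2u_2$, every term for every $k$ contains a horizontal derivative. Integrating by parts in that derivative gives
$$
\tfrac12\frac d{dt}\|\nabla u\|_2^2+\|\nabla^2u\|_2^2\le C\int|u||\nabla u||\nabla\nabla_hu|. \tag{5.3}
$$

**Step 2: doubling intervals.** Define
$$
L(t)^2=\sup_{[t_0,t]}\|\nabla u\|_2^2+\int_{t_0}^t\|\nabla^2u\|_2^2,\qquad J(t)^2=\sup_{[t_0,t]}\|\nabla_hu\|_2^2+\int_{t_0}^t\|\nabla\nabla_hu\|_2^2 .
$$
Then $J\le L$. The multiplicative Sobolev inequality $\|F\|_6\le C\|\nabla_hF\|_2^{2/3}\|\partial_3F\|_2^{1/3}$ and interpolation with $L^2$ give
$$
\|F\|_{10/3}^{10/3}\le C\|F\|_2^{4/3}\|\nabla_hF\|_2^{4/3}\|\partial_3F\|_2^{2/3}.
$$
Integrating in time, we get on $(t_0,t)\times\mathbb R^3$
$$
\|\nabla u\|_{L^{10/3}_{t,x}}\le CJ(t)^{2/5}L(t)^{3/5},\qquad\|\nabla_hu\|_{L^{10/3}_{t,x}}\le CJ(t). \tag{5.4}
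$$

By (2.1), $L$ is continuous and tends to infinity as $t\uparrow T^*$. Choose $k_0\ge1$ with $2^{k_0}>L(t_0)$. For $k\ge k_0$, let $T_k$ be the first time at which $L=2^k$. Put $I_{k_0}=(t_0,T_{k_0})$, and $I_k=(T_{k-1},T_k)$ for $k>k_0$. Define
$$
j_k=2^{-k}J(T_k),\qquad a_k=\|u_3\|_{L^5(I_k\times\mathbb R^3)} .
$$
Let $b_k$ be the $L^5(I_k\times\mathbb R^3)$ norm of $u_2$ in case (a), and of $u$ in case (b). Finally, set
$$
\bar a_k=\sum_{i=k_0}^k2^{-3(k-i)/5}a_i,\qquad\bar b_k=\sum_{i=k_0}^k2^{-3(k-i)/5}b_i .
$$
Constants below may depend on $u(t_0)$, but not on $k$.

Integrate (5.1) up to times $t\le T_k$. On each $I_i$, use (5.4) and Hölder's inequality with exponents $5,\frac{10}3,2$. This gives
$$
J(T_k)^2\le C+CJ(T_k)^{7/5}\sum_{i=k_0}^k2^{3i/5}a_i .
$$
Equivalently, $j_k^2\le C4^{-k}+C\bar a_kj_k^{7/5}$. Hence
$$
j_k\le C\big(2^{-k}+\bar a_k^{5/3}\big). \tag{5.5}
$$
Treat (5.2) and (5.3) in the same way, and divide by $L(T_k)^2=4^k$. We obtain
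$$
\begin{aligned}
1&\le C\big(4^{-k}+\bar a_k+\bar b_kj_k\big)&&\text{in case (a)},\\
1&\le C\big(4^{-k}+\bar b_kj_k^{7/5}\big)&&\text{in case (b)}.
\end{aligned} \tag{5.6}
$$

**Step 3: choice of a good interval.** Lemma 5 with $q=6$ gives $\|u\|_\infty\le C4^k$ on $I_k$. Thus $\log(e+|u|)\le Ck$ there, and the hypotheses imply
$$
\sum_k\big(k^{-\nu}a_k^5+k^{-\mu}b_k^5\big)<\infty .
$$
Jensen's inequality gives $\bar a_k^5\le C\sum_{i\le k}2^{-3(k-i)/5}a_i^5$, and likewise for $\bar b_k$. Since $\mu,\nu\ge0$, the same series therefore converges with $\bar a_k,\bar b_k$ in place of $a_k,b_k$.

The harmonic series diverges, so along some subsequence we have simultaneously
$$
\bar a_k=o\big(k^{(\nu-1)/5}\big),\qquad\bar b_k=o\big(k^{(\mu-1)/5}\big).
$$
Along this subsequence $\bar a_k\to0$, because $\nu\le1$. By (5.5),
$$
\bar b_kj_k=o(1)+o\big(k^{(3\mu+5\nu-8)/15}\big),\qquad\bar b_kj_k^{7/5}=o(1)+o\big(k^{(3\mu+7\nu-10)/15}\big).
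$$
In each case the right side of (5.6) tends to zero, which is a contradiction. ∎

## 6. Two remarks on the hypotheses

**Theorem 1 admits fields that violate (1.1) by a power.** Take a divergence-free $V\in C_c^\infty$ with $V_3\not\equiv0$. With $r=\sqrt{T-t}$, put
$$
u(t,x)=r^{-6/5}\big(r^{1/2}V_1,\ r^{1/2}V_2,\ V_3\big)\Big(\frac{x_1}r,\frac{x_2}r,\frac{x_3}{r^{1/2}}\Big).
$$
This field is not claimed to be a solution. It is divergence free and lies in the energy class, since $\|u\|_2^2\simeq r^{1/10}$ and $\|\nabla u\|_2^2\simeq r^{-19/10}$ as $r\to0$. Moreover,
$$
\|u\|_5^5\simeq(T-t)^{-7/4},\qquad\|u_h\|_5^5\lesssim(T-t)^{-1/2}.
$$
So it satisfies (1.4) and (1.5) with $w=(0,0,u_3)$. These conditions survive arbitrary time-dependent rotations of the field. Rotating the axis through all three coordinate directions, for equal times in each dyadic time interval, also violates the $L^5$ condition on every fixed pair of components by a power.

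**Condition (1.3) cannot be relaxed without excluding Type I singularities.** Suppose that a Leray–Hopf solution satisfies $|u|\le C(|x|+\sqrt{T-t})^{-1}$. Then $|\{|u|>\lambda\}|\le C\lambda^{-5}$. For every nondecreasing $g\ge1$, it follows that
$$
\iint\frac{|u|^5}{g(|u|)}\,dx\,dt\le C+C\sum_{k\ge0}\frac1{g(2^k)},
$$
which is finite whenever (1.3) fails. Excluding singularities of this kind is stated as an open problem in [BV]. Alpöge and Buckmaster have since announced a discretely self-similar blow-up; see the account in [NGS]. Nothing in this paper depends on that announcement.
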